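\documentclass[a4paper,12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\operatorname{div}^2}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title{Scalar curvature and large deformations of toric complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textsc{Abstract.} Scarpa's moment map equation couples the scalar curvature of a K\"ahler metric to a first-order deformation of the complex structure. On a uniformly K-stable toric manifold it is known to be solvable for small invariant deformations. We treat deformations of arbitrary size. Uniform K-stability always yields a minimizer of the energy, which determines a unique metric and is a smooth solution on an open set of full measure. Classical solutions, however, need not exist. In every sufficiently large dimension there is an increasing convex polynomial spectral function for which every toric manifold, projective space included, carries a smooth integrable deformation admitting no invariant solution.
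\end{abstract}

\section{Introduction}

Let~$M$ be a compact toric K\"ahler manifold of complex dimension~$n$, with moment polytope~$P\subset\R^n$, and assume~$0\in P^\circ$. Invariant compatible complex structures are given by symplectic potentials~$u$ satisfying Guillemin's boundary conditions. Writing~$G=D^2u$, an invariant first-order deformation has the form~$\alpha=G^{-1}H$, where~$H$ is a smooth field of complex symmetric matrices on~$P$. It is integrable when~$H=D^2h$.

Building on joint work with Stoppa, Scarpa~\cite{Sca} studied a K\"ahler reduction of the cotangent space of complex structures. It depends on a spectral function~$\Tr k(\bar\alpha\alpha)$, where~$k$ is smooth, convex and non-decreasing on~$[0,\infty)$; we normalize~$k(0)=0$. Put
\[
F(G,H)=-\log\det G+\Tr k(\bar\alpha\alpha),\qquad
S(G,H)=-\partial_GF=\Re\big((1+2k'(\bar\alpha\alpha)\bar\alpha\alpha)G^{-1}\big).
\]
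We call~$S$ the \emph{stress}, and write~$\dd S=\partial_a\partial_bS^{ab}$. The real moment map equation, for fixed~$H$, is
\begin{equation}\label{eq:main}
-\dd S(D^2u,H)=A_0,
\end{equation}
with~$A_0=\sigma(\partial P)/\mathrm{Vol}(P)$ and~$\sigma$ Donaldson's boundary measure. A \emph{classical solution} is a symplectic potential satisfying~\eqref{eq:main}. The corresponding energy is
\[
\m{HK}(u)=L(u)+\int_PF(G,H)\,dx,\qquad L(u)=\int_{\partial P}u\,d\sigma-A_0\int_Pu\,dx.
\]

By~\cite[Theorem~1.6]{Sca}, for \emph{small}~$H$ a classical solution exists exactly when~$M$ is uniformly K-stable. The proof perturbs the constant scalar curvature metric supplied by Chen--Cheng~\cite{CC}; an earlier result on surfaces, for the hyperk\"ahler potential, is in~\cite{SS}. The stability condition does not involve~$H$, and the conjectural picture of~\cite[\S4.1]{Sca} suggests that smallness is unnecessary, although the opposite possibility is also raised there. To our knowledge the question has remained open. We show that the hypothesis can be dropped for weak solutions, and that it cannot be dropped for classical ones.

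\paragraph*{Weak solutions.} Let~$\m C$ be the set of convex functions on~$P^\circ$ whose radial boundary values are integrable. We call~$u\in\m C$ \emph{normalized} if~$u\geq u(0)=0$, and then set~$\|u\|_b=\int_{\partial P}u\,d\sigma$. Uniform K-stability means that~$L$ vanishes on affine functions and that~$L(u)\geq c\|u\|_b$ for some~$c>0$ and all normalized~$u$. We extend~$\m{HK}$ to~$\m C$ by letting~$G$ be the absolutely continuous part of~$D^2u$, with~$F=+\infty$ where~$G$ is degenerate.

\begin{thm}\label{thm:weak}
Let~$n$,~$k$ and~$H$ be arbitrary. Then~$M$ is uniformly K-stable if and only if the normalized minimizers of~$\m{HK}$ on~$\m C$ form a non-empty set, bounded for~$\|\cdot\|_b$. In this case:
\begin{enumerate}
\item all minimizers have the same~$G$ almost everywhere;
\item each minimizer is smooth, has positive Hessian and solves~\eqref{eq:main} on an open subset of~$P^\circ$ of full measure;
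\item a classical solution, if there is one, is the only minimizer up to affine functions.
\end{enumerate}
\end{thm}

For~$k=0$ the existence of minimizers is due to Zhou--Zhu~\cite{ZZ}, and we follow their use of the direct method. The regularity proof uses the blow-up scheme of Evans~\cite{Ev}; see also~\cite{AG} for convex integrands and~\cite{BS1} for bounded Hessians. Here the Hessian and the stress are a priori only measures, and~$F$ may grow arbitrarily fast as~$G$ degenerates.

\paragraph*{Failure of classical existence.} Our main result is the following.

\begin{thm}\label{thm:main}
There is an integer~$n_0$ such that for each~$n\geq n_0$ there is a polynomial~$k$, with~$k',k''>0$ on~$[0,\infty)$, having the following property. On every compact toric manifold of dimension~$n$ there is~$h\in C_c^\infty(P^\circ,\mathbb C)$ for which~\eqref{eq:main}, with~$H=D^2h$, has no classical solution.
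\end{thm}

This applies in particular to~$\mathbb{CP}^n$. The phenomenon thus differs from Liu's counterexample to the Yau--Tian--Donaldson conjecture~\cite{Liu}, in which no constant scalar curvature metric exists. As in the toric part of~\cite{Sca}, we consider only the real moment map equation. We do not compute~$n_0$, and we leave open classical existence in low dimensions and for particular functions such as~$k(\lambda)=\lambda$.

\paragraph*{The singular cone.} The obstruction is local. By a \emph{singular cone} we mean a pair~$(u_0,h_0)$ of functions on~$\R^n$, homogeneous of degree~$6$, such that~$h_0$ is a complex polynomial,~$u_0$ is smooth with positive Hessian away from the origin, and~$\dd S(D^2u_0,D^2h_0)=0$ in the sense of distributions. We construct one in Section~\ref{sec:cone}. In Section~\ref{sec:non} we use oscillating deformations and a fixed point argument to force a hypothetical solution on~$P$ to be asymptotic to it.

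The closest earlier example is the recent singular minimizer of a uniformly convex Hessian functional found by Bhattacharya--Skorobogatova~\cite{BS2}, by the null Lagrangian method of \v{S}ver\'ak--Yan~\cite{SY}. Their integrand is built around the solution. Ours must have the spectral form above, and the construction is different.

\section{The excess of a solution}\label{sec:excess}

We write~$X:Y=\Tr(XY)$, and~$B_r$ for the ball of radius~$r$ about the origin. For a symplectic potential~$u$, and for~$v$ either in~$C^2(P)$ or a symplectic potential,
\begin{equation}\label{eq:ibp}
\int_PS(D^2u,H):D^2v\,dx=\int_{\partial P}v\,d\sigma+\int_Pv\,\dd S\,dx;
\end{equation}
see~\cite[Lemma~3.3.5]{Don} and~\cite[Lemma~5.3]{Sca}. By Lemma~\ref{lem:convex},~$F+\log\det G$ is non-negative and convex in~$G$, and~$S\geq G^{-1}$.

\subsection{Pointwise inequalities}

Fix~$H$ and a reference matrix~$G_0>0$. Set~$S_0=S(G_0,H)$ and~$\m Q=\partial_G^2F(G_0,H)$, and let~$|\cdot|_0$ be the norm of a tensor in a~$G_0$-orthonormal basis. For~$G>0$ and~$\Sigma>0$ define the \emph{excess} and the \emph{gap} by
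\begin{gather*}
e(G,G_0)=(S_0-S(G,H)):(G-G_0),\\
\Gamma(G_0,H,\Sigma)=\sup_{G>0}\big[F(G_0,H)-F(G,H)-\Sigma:(G-G_0)\big].
\end{gather*}
Both are non-negative. The gap is continuous, because~$F\geq-\log\det G$ locally confines the supremum to a compact set. Convexity gives
\begin{equation}\label{eq:gap}
(\Sigma-S(G,H)):(G-G_0)\geq-\Gamma(G_0,H,\Sigma).
\end{equation}

\begin{lemma}\label{lem:pt}
Write~$e=e(G,G_0)$ and~$S=S(G,H)$. With~$C$ depending only on~$n$,~$k$ and a bound for~$|H|_0$:
\begin{enumerate}
\item[(i)] $|G-G_0|_0+|S-S_0|_0\leq C(\sqrt e+e)$;
\item[(ii)] $|S-S_0+\m Q(G-G_0)|_0\leq Ce$;
\item[(iii)] $e\leq C\big(e(G,G_1)+|G_1-G_0|_0^2\big)$ if~$|G_1-G_0|_0\leq\frac12$;
\item[(iv)] $\Gamma(G_0,H,\Sigma)\leq C|\Sigma-S_0|_0^2$ if~$|\Sigma-S_0|_0\leq1/C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume~$G_0=I$, and let~$\mu_a$ be the eigenvalues of~$G$. Convexity of~$F+\log\det$ shows that~$e\geq\sum(\mu_a-1)^2/\mu_a$ and
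\[
F(G,H)-F(I,H)+S_0:(G-I)\geq\sum(\mu_a-1-\log\mu_a).
\]
Both sums dominate a multiple of~$\min(|G-I|,|G-I|^2)$. This gives~(iv) and the first half of~(i). Next, add the tangent plane inequalities for~$F$ at~$G$, evaluated at~$I+Z$, and at~$I$, evaluated at~$G$. We get~$(S_0-S):Z\leq e+C|Z|^2$ for all~$|Z|\leq\frac12$, and optimizing in~$Z$ completes~(i). Part~(ii) is Taylor's formula when~$e$ is small, and follows from~(i) otherwise. For~(iii), expand~$e$ around~$G_1$ and apply~(i) to the cross terms.
\end{proof}

\subsection{Linearization}

A \emph{weak solution} with constant source~$A$ is a pair~$(u,\mathbf S)$ with the following properties. The function~$u$ is convex, with Lebesgue decomposition~$D^2u=G\,dx+G^s$ and~$G>0$ almost everywhere. The measure~$\mathbf S=S(G,H)\,dx+S^s$ has singular part~$S^s\geq0$ and satisfies~$\dd\mathbf S=-A$. Finally, there are smooth convex functions~$v_j\to u$, converging locally uniformly, such that
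\begin{equation}\label{eq:compl}
D^2v_j:\mathbf S\rightharpoonup S(G,H):G\,dx .
\end{equation}
Smooth solutions qualify, with~$v_j=u$. We compare a weak solution on~$B_1$ with a reference function~$u_0$, where~$G_0=D^2u_0$, in two situations:
\begin{enumerate}
\item[(a)] $u_0$ is quadratic,~$G_0$ lies in a fixed compact set of positive matrices, and~$H$ is bounded by a fixed constant;
\item[(b)] $(u_0,h_0)$ is a fixed singular cone,~$H=D^2h_0$, and~$u$ is smooth with positive Hessian.
\end{enumerate}
In both cases~$|H|_0$ is bounded. Set
\[
\mathbf e=e(G,G_0)\,dx+S_0:G^s+G_0:S^s,\qquad
\m E(u)=\mathbf e(B_1)+\|A+\dd S_0\|_{L^\infty(B_1)},
\]
and let~$\m A=B_{3/4}\setminus\overline{B}_{1/2}$.

\begin{lemma}\label{lem:cacc}
If~$w=u-u_0-\ell$ with~$\ell$ affine, then
\[
\mathbf e(B_{1/2})\leq C\|w\|^2_{W^{1,2}(\m A)}+C\|w\|_{W^{1,\infty}(B_{4/5})}\,\m E(u).
\]
\end{lemma}
\begin{proof}
Take a cutoff~$\zeta\in C_c^\infty(B_{3/4})$ equal to~$1$ on~$B_{1/2}$, and put~$w_j=v_j-u_0-\ell$. Pair~$\mathbf S-S_0\,dx$ with~$D^2(\zeta^4w_j)$. By~\eqref{eq:compl}, the term containing~$\zeta^4D^2w_j$ tends to~$-\int\zeta^4d\mathbf e$. On~$\m A$ we have~$|\mathbf S-S_0\,dx|\leq C\sqrt e\,dx+C\mathbf e$ by Lemma~\ref{lem:pt}(i). By convexity,~$\nabla w_j\to\nabla w$ almost everywhere, and~$\limsup_j\|w_j\|_{C^1(B_{3/4})}\leq C\|w\|_{W^{1,\infty}(B_{4/5})}$. Hence
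\[
\int\zeta^4d\mathbf e\leq C\int_{\m A}\zeta^2\sqrt e\,(|\nabla w|+|w|)\,dx+C\|w\|_{W^{1,\infty}(B_{4/5})}\m E(u),
\]
and we conclude by Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{lem:blow}
Suppose~$\m E(u_j)\leq\eps_j^2\to0$. In case~(a) the references may depend on~$j$, provided~$G_0$ and~$H$ converge uniformly to constants. Along a subsequence, and for suitable affine~$\ell_j$, the functions~$w_j=u_j-u_0-\ell_j$ satisfy
\[
w_j\to0\ \text{ in }W^{1,\infty}_{\rm loc}(B_1),\qquad w_j/\eps_j\to V\ \text{ in }W^{1,2}_{\rm loc}(B_1).
\]
Moreover~$\int_{B_1}|D^2V|_0^2\leq C$, and~$\dd(\m QD^2V)=0$, on~$B_1$ in case~(a) and on~$B_1\setminus\{0\}$ in case~(b).
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pt}(i),~$D^2w_j=f_j+g_j$, where~$\int|f_j|_0^2\leq C\eps_j^2$ and the measure~$g_j$ has mass at most~$C\eps_j^2$. Note that~$|\cdot|\leq C|\cdot|_0$ for Hessians on~$B_1$. Choose~$\ell_j$ so that~$w_j$ and~$\nabla w_j$ have mean zero. A subsequence of~$w_j/\eps_j$ then converges in~$W^{1,1}$ to some~$V$ with the stated energy bound. The convex functions~$u_j-\ell_j$ converge to a~$C^1$ function, so~$\nabla w_j\to0$ locally uniformly.

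Let~$z_j$ be the difference between~$\nabla w_j$ and its mollification at scale~$\delta$. On a compact set,~$z_j=z_j'+z_j''$ with~$\|z_j'\|_{L^2}\leq C\delta\eps_j$ and~$\|z_j''\|_{L^1}\leq C\delta\eps_j^2$. Thus
\[
\|z_j\|_{L^2}^2\leq\|z'_j\|_{L^2}^2+2\|z_j\|_{L^\infty}\|z_j''\|_{L^1}\leq(C\delta^2+o(1))\eps_j^2,
\]
which upgrades the convergence to~$W^{1,2}_{\rm loc}$. Finally, by Lemma~\ref{lem:pt}(ii), the measure~$\mathbf S_j-S_0\,dx+\m QD^2w_j$ has mass~$O(\eps_j^2)$ on compact subsets of the stated domain. Apply~$\dd$ and divide by~$\eps_j$.
\end{proof}

\section{Weak solutions}

Each~$u\in\m C$ is a locally uniform limit of convex functions~$v_j\in C^\infty(P)$ with
\begin{equation}\label{eq:approx}
L(v_j)\to L(u),\qquad D^2v_j\to G\ \text{ almost everywhere}.
\end{equation}
To see this, mollify~$u(t\,\cdot)$, let~$t\uparrow1$ and pass to a subsequence. If~$u$ is normalized, it is non-decreasing along rays, so~$\int_{P\setminus tP}u\leq C(1-t)\|u\|_b$. Bounded sets of normalized functions are therefore precompact, both locally uniformly and in~$L^1$. On them~$\|\cdot\|_b$ and~$L$ are lower semicontinuous, by Fatou's lemma.

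\begin{lemma}\label{lem:exist}
If~$M$ is uniformly K-stable, the normalized minimizers form a non-empty bounded set, and conversely.
\end{lemma}
\begin{proof}
Let~$u_P$ be Guillemin's potential and~$G_P=D^2u_P$. Its positive multiples have finite energy. By~\eqref{eq:ibp} with~$H=0$ and~\eqref{eq:approx}, we have~$\int G_P^{-1}:G\leq C\|u\|_b$ for normalized~$u$. For every~$\delta>0$,
\begin{equation}\label{eq:lower}
F(G,H)\geq-\log\det G_P+n+n\log\delta-\delta\,G_P^{-1}:G,
\end{equation}
and~$\log\det G_P$ is integrable. Taking~$\delta$ small, stability gives~$\m{HK}(u)\geq c'\|u\|_b-C$ with~$c'>0$.

On~$tP^\circ$,~$t<1$, the integral of~$F$ is lower semicontinuous, by the usual argument for convex functionals of measures~\cite[\S2.6]{AFP}. Indeed,~$F$ is the supremum of countably many tangent planes, with coefficients continuous in~$x$. Their slopes~$-S$ are negative definite and tend to zero along~$G=sI$,~$s\to\infty$, so the singular part of~$D^2u$ contributes nothing to the supremum. By~\eqref{eq:lower}, the integral over~$P\setminus tP$ is at least~$-o(1)$ as~$t\uparrow1$, uniformly on bounded sets. So a minimizer exists.

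Conversely, suppose that~$u$ is a normalized minimizer. Then~$L$ vanishes on affine functions. If stability fails, there are normalized~$v_j$ with~$\|v_j\|_b=1$ and~$\limsup L(v_j)\leq0$. A limit~$v$ has~$A_0\int v\geq1$ and~$L(v)\leq0$. As~$F$ decreases in~$G$, all the functions~$u+tv$,~$t>0$, are minimizers, and they are unbounded.
\end{proof}

\begin{lemma}\label{lem:stress}
For every minimizer~$u$ there is~$\mathbf S$ such that~$(u,\mathbf S)$ is a weak solution on~$P^\circ$ with source~$A_0$.
\end{lemma}
\begin{proof}
Write~$S=S(G,H)$. Differentiate~$\m{HK}(u+tv)$ at~$t=0^+$, using monotone convergence. This gives~$\int S:D^2v\leq L(v)$ for convex~$v\in C^\infty(P)$, and~$\int S:G\leq L(u)$. Differentiating instead along the segment from~$u$ to~$\delta u_P$ gives~$L(u)\leq\int S:G+\delta L(u_P)$. Hence~$L(u)=\int S:G$.

The functional~$D^2v\mapsto L(v)-\int S:D^2v$ is non-negative on positive semidefinite Hessians, and its domain contains the constant field~$I$. By M.~Riesz's extension theorem it is represented by a positive semidefinite measure~$S^s$ on~$P$. So~$\mathbf S=S\,dx+S^s$ represents~$L$, and~$\dd\mathbf S=-A_0$ in~$P^\circ$. For the sequence~\eqref{eq:approx},
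\[
\int_PD^2v_j:d\mathbf S=L(v_j)\to\int_PS:G\,dx.
\]
Since~$G>0$, Fatou's lemma shows that~$S^s$ is singular. Applying it with the weights~$\phi$ and~$1-\phi$, for continuous~$0\leq\phi\leq1$, gives~\eqref{eq:compl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
The equivalence is Lemma~\ref{lem:exist}, and~(1) follows from strict convexity of~$F$. Let~$u$ be a classical solution with stress~$S$. By~\eqref{eq:ibp} and~\eqref{eq:approx}, we have~$\int S:D^2u=L(u)$, while~$\int S:dD^2v\leq L(v)$ for all~$v\in\m C$. Convexity then gives~$\m{HK}(v)\geq\m{HK}(u)$, with equality only if~$D^2v=D^2u$ as measures. This is~(3).

For~(2), let~$E(x,r,G_0)=r^{-n}\mathbf e(B_r(x))+r$, computed with a constant reference Hessian~$G_0$. Let~$x$ and~$G_0$ range over compact sets. We claim that there are~$\rho,\eps_0,C$ such that, whenever~$\eps^2=E(x,r,G_0)\leq\eps_0^2$, some~$G_1$ satisfies
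\begin{equation}\label{eq:decay}
|G_1-G_0|\leq C\eps,\qquad E(x,\rho r,G_1)\leq\eps^2/4 .
\end{equation}
Suppose this fails along a sequence with~$\eps_j\to0$, and rescale to~$r^{-2}u(x+r\,\cdot)$. The source and~$\dd S_0$ become~$O(r^2)$, so Lemma~\ref{lem:blow} applies. The limit~$V$ solves an elliptic equation with constant coefficients, hence~$|D^2V|+|D^3V|\leq C$ on~$B_{1/2}$. Put~$G_1=G_0+\eps_jD^2V(0)$. The excess relative to~$G_1$ is still~$O(\eps_j^2)$, by Lemma~\ref{lem:pt}(iii). Lemma~\ref{lem:cacc}, rescaled to~$B_{2\rho}$, now gives~$E(x,\rho r,G_1)\leq(C\rho^2+\rho+o(1))\eps_j^2$. This is a contradiction for small~$\rho$.

Almost every~$x_0$ is a Lebesgue point of~$G$,~$S$ and~$S:G$ at which~$G(x_0)>0$ and the singular measures have density zero. There~$E(x_0,r,G(x_0))\to0$. So~\eqref{eq:decay} can be iterated at all points~$x$ near~$x_0$. By Lemma~\ref{lem:pt}(i), we obtain positive matrices~$G_x$, close to~$G(x_0)$, and~$\gamma>0$ with
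\[
|D^2u-G_x\,dy|(B_r(x))+|S^s|(B_r(x))\leq Cr^{n+\gamma}.
\]
By Campanato's criterion, near~$x_0$ the singular parts vanish and~$u\in C^{2,\gamma}$. Difference quotients of~$u$ then solve linear elliptic equations in double divergence form with H\"older coefficients, and Schauder theory gives smoothness.
\end{proof}

\section{A singular cone}\label{sec:cone}

\begin{prop}\label{prop:cone}
For all sufficiently large~$n$ there is a polynomial~$k$, with~$k',k''>0$ on~$[0,\infty)$, that admits a singular cone.
\end{prop}

We will perturb the pair~$u=h=U$, where~$U=|x|^6/6$, choosing~$k$ very steep just above~$1$. The limiting equation is linear, and the issue is to find a solution of it with \emph{positive} stress.

Put~$W=(D^2U)^{-1/2}$. For a function~$g$ on the unit sphere let~$\tilde g=|x|^6g(x/|x|)$. Splitting into radial and tangential directions,
\[
B(g):=W\,D^2\tilde g\,W=\begin{pmatrix}6g&\sqrt5\,\nabla g\\ \sqrt5\,\nabla g&\nabla^2g+6g\end{pmatrix}.
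\]
For a matrix field~$T$ homogeneous of degree~$0$, let~$\m NT$ be the restriction of~$\dd(WTW)$ to the sphere. Test against~$|x|^\gamma V(x/|x|)$ on an annulus, with~$\gamma=6-n$. The boundary terms cancel by homogeneity, leaving
\[
\int V\,\m NT=\int T:\begin{pmatrix}\gamma(\gamma-1)V/5&(\gamma-1)\nabla V/\sqrt5\\(\gamma-1)\nabla V/\sqrt5&\nabla^2V+\gamma V\end{pmatrix}.
\]
Bochner's formula on the sphere then gives
\begin{equation}\label{eq:lich}
\m NB(g)=\Delta^2g+2n\Delta g-\tfrac{24}5n(n-6)g .
\end{equation}
For large~$n$ this operator is invertible: it is negative on spherical harmonics of degree at most~$3$, and positive on the others.

Split~$x=(x',x'')\in\R^{n_1}\times\R^{n_2}$ with~$n_1=\lfloor n/2\rfloor$, and set
\[
t=\frac{|x'|^2-|x''|^2}{|x|^2},\qquad g_1=t-\frac{t^3}6 .
\]
Notice that~$\tilde g_1$ is a polynomial.

\begin{lemma}\label{lem:pos}
For large~$n$ there is~$g$ such that~$T=B(g_1)^2-B(g)$ is positive definite and~$\m NT=0$.
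\end{lemma}
\begin{proof}
Write~$z=t^2$ and~$c=\sqrt{1-z}$. An~$O(n_1)\times O(n_2)$-invariant field consists of a block~$(T_{ij})_{i,j=0,1}$, in the directions of~$x$ and~$\nabla t$, and of scalars~$T_\pm$ on the directions tangent to the two spheres. For~$B(g)$ with~$g=g(t)$ these are
\begin{equation}\label{eq:comp}
\begin{gathered}
T_{00}=6g,\qquad T_{01}=2\sqrt5\,cg',\qquad T_{11}=6g-4tg'+4c^2g'',\\
T_\pm=6g+2(\pm1-t)g'.
\end{gathered}
\end{equation}
They do not depend on~$n$. Let~$r_1=|x'|$,~$r_2=|x''|$ and~$\omega=r_1^{n_1-1}r_2^{n_2-1}$. An invariant field with block~$\sigma^{ij}$ in the coordinates~$r_1,r_2$, and with scalars~$b_1,b_2$, has double divergence
\[
\omega^{-1}\Big[\partial_i\partial_j(\omega\sigma^{ij})-\sum_i(n_i-1)\partial_i(\omega b_i/r_i)\Big].
\]
Keep the terms quadratic in~$n_1,n_2$. For fixed components and~$|t|<1$, we find that~$n^{-2}\m NT$ converges to
\[
\m N_\infty T=\frac{T_{00}}5-\frac{2t\,T_{01}}{\sqrt5\,c}+\frac{t^2T_{11}}{c^2}-\frac{T_+}{2(1+t)}-\frac{T_-}{2(1-t)} .
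\]
In particular~$\m N_\infty B(g)=4t^2g''-\frac{24}5g$, which is invertible on polynomials.

By~\eqref{eq:comp}, the components~$00$,~$01$,~$11$,~$\pm$ of~$B(g_1)$ are~$6t-t^3$,~$\sqrt5\,c(2-z)$,~$5t^3-2t$ and~$4t\pm(2-z)$. Those of~$B(g_1)^2$ are therefore
\begin{gather*}
20-4z+13z^2-4z^3,\qquad\sqrt5\,ct(8+4z-4z^2),\\
20-36z+5z^2+20z^3,\qquad4+12z+z^2\pm8t(2-z).
\end{gather*}
It follows that
\[
\m N_\infty B(g_1)^2=\tfrac15(16z-152z^2-64z^3)=\m N_\infty B(g_\infty),\qquad g_\infty=z-\tfrac{19}{27}z^2-\tfrac19z^3 .
\]
Since~$W^2=|x|^{-6}(|x|^2I-\frac45x\otimes x)$, the function~$\m NB(g_1)^2$ is a polynomial in~$t$ of degree at most~$8$ for every~$n$. The operator~\eqref{eq:lich} preserves this finite-dimensional space. So the solution~$g$ of~$\m NB(g)=\m NB(g_1)^2$ lies in it, and converges to~$g_\infty$ as~$n\to\infty$.

It remains to check that~$T=B(g_1)^2-B(g_\infty)$ is positive for~$|t|\leq1$. Its components are
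\begin{align*}
T_{00}&=20-10z+\tfrac{155}9z^2-\tfrac{10}3z^3,\\
T_{01}&=\sqrt5\,ct\big(4+\tfrac{260}{27}z-\tfrac83z^2\big),\\
T_{11}&=\tfrac{53}{27}+\tfrac1{27}(1-z)(271+481z-126z^2),\\
T_\pm&=4+10z-\tfrac{11}{27}z^2-\tfrac23z^3\pm t\big(12-\tfrac{64}{27}z+\tfrac43z^2\big).
\end{align*}
First,
\[
T_\pm\geq4-12|t|+10t^2+\tfrac{64-11-36-18}{27}|t|^3\geq\tfrac25-\tfrac1{27}>0.
\]
Next,~$T_{00}\geq20-10z+13z^2\geq18$, while~$T_{11}\geq\frac{53}{27}+(1-z)(10+13z)$ and~$T_{01}^2\leq605z(1-z)$. Hence
\[
T_{00}T_{11}-T_{01}^2\geq35+(1-z)(180-371z)\geq10.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
Take~$h_0=U+i\sqrt\eps\,\tilde g_1$ and~$u_0=U+\frac\eps2\tilde g$. With~$X=D^2U$,~$Y=D^2\tilde g_1$ and~$G=D^2u_0$, define on the sphere
\[
\Phi(\eps,g)=\eps^{-1}\dd\big[G^{-1}(XG^{-1}X+\eps YG^{-1}Y)G^{-1}-G^{-1}\big].
\]
The bracket equals~$\Re((\bar\alpha\alpha-1)G^{-1})$. The map~$\Phi$ extends smoothly across~$\eps=0$, as a map from~$\R\times C^{4,1/2}$ to~$C^{0,1/2}$, and~$\Phi(0,g)=\m N(B(g_1)^2-B(g))$. By~\eqref{eq:lich} and the implicit function theorem, the solution of Lemma~\ref{lem:pos} persists for small~$\eps>0$, with~$\partial_g\Phi$ invertible. Furthermore
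\[
W^{-1}\bar\alpha\alpha\,W=I+\eps T+o(\eps).
\]
Fix a small~$\eps$. As~$T>0$, all eigenvalues of~$\bar\alpha\alpha$ lie in~$[1+2\delta,2]$ for some~$\delta>0$.

Choose~$b>1/\delta$ and define~$k'$ on~$[1+\delta,3]$ by
\[
1+2\lambda k'(\lambda)=b(\lambda-1).
\]
Then~$k',k''>0$ there, and we extend~$k$ to~$[0,3]$ keeping these inequalities, with~$k(0)=0$. For this function~$\dd S=b\eps\,\Phi=0$ on the sphere.

Now approximate~$k$ in~$C^{10}([0,3])$ by a polynomial with the same~$1$-jet at~$0$, whose second derivative is a square plus a positive constant. A second application of the implicit function theorem gives a solution~$g$ for this polynomial, and~$g$ is smooth by ellipticity. The stress is homogeneous of degree~$-4$. Cutting off a test function at scale~$r$ around the origin therefore produces an error~$O(r^{n-6})$, so the equation holds in distributions.
\end{proof}

\section{Non-existence of classical solutions}\label{sec:non}

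Fix~$n>12$,~$k$ and~$(u_0,h_0)$ as in Proposition~\ref{prop:cone}. From now on~$G_0$,~$S_0$,~$\m Q$,~$|\cdot|_0$ and~$\m E$ refer to this cone.

\subsection{Solutions near the cone}

Let~$\m J$ be the Hilbert space of solutions of~$\dd(\m QD^2V)=0$ on~$B_1\setminus\{0\}$, modulo affine functions, for which~$\|V\|^2=\int_{B_1}|D^2V|_0^2$ is finite. This norm is equivalent to~$\int|x|^{-8}|D^2V|^2$. Put~$\m R_rV=r^{-6}V(r\,\cdot)$ and~$\m R=\m R_{1/2}$.

As~$n>12$, Hardy's inequality shows that~$|x|^{-5}\nabla V$ and~$|x|^{-6}V$ are in~$L^2$, and the same holds for smooth functions. Cutting off at the origin, we see that the equation holds across~$0$, and that~$\zeta^4V$ is an admissible test function, with~$\zeta$ as in Lemma~\ref{lem:cacc}. This gives
\begin{equation}\label{eq:lincacc}
\|\m RV\|\leq C\|V\|_{W^{1,2}(\m A)},
\end{equation}
so~$\m R$ is a compact operator on~$\m J$.

Choose~$\beta_0\in(\frac12,1)$ that is not the modulus of an eigenvalue of~$\m R$. Let~$\m U$ be the finite-dimensional spectral subspace for the eigenvalues of modulus greater than~$\beta_0$, and~$\pi:\m J\to\m U$ the spectral projection. We have~$\pi=(\m R|_{\m U})^{-1}\pi\m R$. So~\eqref{eq:lincacc} and interior estimates bound~$\pi V$ by the norm of~$V$ in~$L^1(\m A')$ modulo affine functions, where~$\m A'=B_{4/5}\setminus\overline B_{2/5}$. By Hahn--Banach we extend~$\pi$ to a bounded linear map on~$L^1(\m A')$ that kills affine functions. In particular
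\begin{equation}\label{eq:pi}
\|\pi w\|\leq C\int_{\m A'}|D^2w| .
\end{equation}

The next statement is a form of the Lyapunov--Perron construction of stable manifolds.

\begin{prop}\label{prop:trap}
Given~$C_0$, for all sufficiently small~$\kappa>0$ there is no family~$\{u_s:s\in\m U,\ \|s\|\leq\kappa\}$ with all of the following properties:
\begin{enumerate}
\item $u_s$ is smooth with positive Hessian on~$B_1$, and~$\dd S(D^2u_s,D^2h_0)=-A$ is constant;
\item $s\mapsto D^2u_s$ is continuous into~$L^1(B_1)$;
\item $\m E(u_s)\leq C_0^2\kappa^2$ and~$\|\pi(u_s-u_0)-s\|\leq\kappa/2$.
\end{enumerate}
\end{prop}
\begin{proof}
If~$u$ is as in~(1), then so is~$\m R_ru$, with source~$r^6A$. Write~$\eps(u)=\m E(u)^{1/2}$ and~$p(u)=\pi(u-u_0)$. For an integer~$l$ let~$\rho=2^{-l}$,~$\beta=\beta_0^l$ and~$\m M=\beta^{-1}\m R^l|_{\m U}$. We claim that~$l$ and~$C_1$ can be fixed so that~$\|\m M^{-1}\|\leq\frac12$ and, as~$\eps(u)\to0$,
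\begin{equation}\label{eq:dyn}
\beta^{-1}\eps(\m R_\rho u)\leq\tfrac12\eps(u)+C_1\|p(u)\|,\qquad
\beta^{-1}p(\m R_\rho u)=\m Mp(u)+o(\eps(u)).
\end{equation}
It suffices to check this along sequences with~$\eps_j=\eps(u_j)\to0$ and a limit~$V\in\m J$,~$\|V\|\leq C$, given by Lemma~\ref{lem:blow}. Then~$p(u_j)/\eps_j\to\pi V$ and~$p(\m R_\rho u_j)/\eps_j\to\m R^l\pi V$, which is the second assertion. Lemma~\ref{lem:cacc}, applied to~$\m R_{2\rho}u_j$, and Poincar\'e's inequality give
\[
\limsup\eps(\m R_\rho u_j)/\eps_j\leq C\|\m R^{l-1}V\|+\rho^3,
\]
with~$C$ independent of~$l$. On~$\ker\pi$ the operator~$\m R^{l-1}$ has norm~$o(\beta_0^l)$, and also~$\rho^3=o(\beta_0^l)$. The claim follows by taking~$l$ large.

Suppose that a family exists, and set
\[
p_j(s)=\beta^{-j}p(\m R_\rho^ju_s),\qquad\eps_j(s)=\beta^{-j}\eps(\m R^j_\rho u_s),\qquad C_2=\max(C_0,2C_1).
\]
For small~$\kappa$, \eqref{eq:dyn} shows that if~$\|p_j\|\leq\kappa$ and~$\eps_j\leq C_2\kappa$, then
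\begin{equation}\label{eq:step}
\eps_{j+1}\leq C_2\kappa,\qquad\|p_{j+1}-\m Mp_j\|\leq\kappa/2 .
\end{equation}
Let~$d_j(s)$ be the nearest point to~$p_{j+1}-\m Mp_j$ in the closed ball of radius~$\kappa/2$ in~$\m U$. It is continuous in~$s$, by~\eqref{eq:pi}. The map
\[
s\mapsto s-p_0(s)-\sum_{i\geq0}\m M^{-i-1}d_i(s)
\]
sends the ball of radius~$\kappa$ to itself, so it has a fixed point by Brouwer's theorem. At this point we claim that, for all~$j$,
\[
p_j=-\sum_{i\geq j}\m M^{j-i-1}d_i,\qquad\eps_j\leq C_2\kappa .
\]
This holds for~$j=0$. If it holds for~$j$, then~$\|p_j\|\leq\kappa/2$, so~\eqref{eq:step} applies and~$p_{j+1}=\m Mp_j+d_j$. This gives the claim for~$j+1$.

Consequently~$\m E(\m R^j_\rho u_s)\to0$. But~$D^2u_s(0)>0$, so the Hessian of~$\m R_ru_s$ grows like~$r^{-4}$, and its excess is unbounded by Lemma~\ref{lem:pt}(i).
\end{proof}

\subsection{Oscillating deformations}

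We now show that a change of~$h$ can simulate any additional non-negative stress. The use of fine layers is borrowed from compensated compactness and homogenization~\cite{Tar}.

\begin{lemma}\label{lem:osc}
On a bounded open set~$\Omega$, let~$v$ and~$h$ be smooth, with~$G=D^2v>0$. Let~$\Sigma>0$ and~$\tau\geq0$ be continuous matrix fields, with~$\tau$ compactly supported. For each~$\delta>0$ there are~$h'\in h+C_c^\infty(\Omega,\mathbb C)$ and a smooth compactly supported field~$\Xi$, with~$\dd\Xi=0$ and~$\Sigma+\tau+\Xi>0$, such that
\[
\int_\Omega\Gamma(G,D^2h',\Sigma+\tau+\Xi)\leq\int_\Omega\Gamma(G,D^2h,\Sigma)+\delta .
\]
Suppose that the data depend continuously on a parameter in a compact set, in~$C^\infty_{\rm loc}$ for~$v$ and~$h$, and that the supports of~$\tau$ lie in a fixed compact set. Then~$h'$ can be chosen continuous in the parameter, with~$h'-h$ supported in a fixed compact set.
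\end{lemma}
\begin{proof}
By a partition of unity, in the parameter as well,~$\tau$ is a uniform limit of finite sums of terms~$\varphi\,\eta\otimes\eta$. Here~$\eta\neq0$ is constant and~$0\leq\varphi\in C_c^\infty(\Omega)$. Absorbing the small error into~$\Sigma$ and arguing by induction, we may assume~$\tau=\varphi\,\eta\otimes\eta$. Constants below depend on the data over the support of~$\varphi$.

We start with a pointwise estimate. Put~$q=G(\eta,\eta)$. For~$\varrho\geq0$ define~$b\geq0$ by~$2b^2k'(b^2)=\varrho q$, and for a complex number~$z$ of modulus one let~$H'=D^2h+z(b/q)\,G\eta\otimes G\eta$. If~$d=\deg k$, we claim that
\begin{equation}\label{eq:layer}
\Gamma(G,H',\Sigma+\varrho\,\eta\otimes\eta)\leq C(1+\varrho^{1-1/2d}).
\end{equation}
We may assume that~$b$ is large. Relative to~$G$, one singular value of~$H'$ is at most~$b+C$ and the others are bounded. Therefore
\[
F(G,H')+(\Sigma+\varrho\,\eta\otimes\eta):G\leq C+k((b+C)^2)+\varrho q .
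\]
Let~$G'>0$ be arbitrary, and~$y=G'(\eta,\eta)/q$. Relative to~$G'$, the largest singular value of~$H'$ is at least~$|H'(\eta,\eta)|/G'(\eta,\eta)\geq(b-C)/y$. As~$-\log\det G'+\Sigma:G'\geq-C$, we get
\begin{align*}
F(G',H')+(\Sigma+\varrho\,\eta\otimes\eta):G'&\geq-C+k((b-C)^2/y^2)+\varrho qy\\
&\geq-C+(1-C/b)\big(k(b^2)+\varrho q\big).
\end{align*}
The last step uses that the convex function~$y'\mapsto k(b^2/y'^2)+\varrho qy'$ is minimal at~$y'=1$. The difference between the two bounds is~$O(b^{2d-1})$, proving~\eqref{eq:layer}.

Choose a unit vector~$\xi$ with~$\xi\cdot\eta=0$. Take a smooth~$1$-periodic function~$m\geq0$ of mean~$1$, supported on a fraction~$\theta$ of each period, and a periodic primitive~$\mu$ of~$m-1$. Set
\[
\psi=N^{-1}\varphi\,\mu(N\xi\cdot x),\qquad
\Xi=\partial_\xi\psi\;\eta\otimes\eta-\tfrac12\partial_\eta\psi\,(\xi\otimes\eta+\eta\otimes\xi).
\]
Then~$\dd\Xi=0$, and~$\tau+\Xi=\varrho\,\eta\otimes\eta+O(1/N)$ with~$\varrho=\varphi\,m(N\xi\cdot x)$. For this~$\varrho$, the gap is unchanged where~$\varrho=0$. By~\eqref{eq:layer} and H\"older's inequality, its integral over the remaining set is at most~$C\theta^{1/2d}$, uniformly in~$N$ and~$z$. Fix~$\theta$ small, and then~$N$ large.

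Finally, approximate~$b/q$ uniformly by~$a\in C_c^\infty(\Omega)$, and put
\[
h'=h-N_1^{-2}a\,e^{iN_1\partial_\eta v}.
\]
Since~$\nabla\partial_\eta v=G\eta$, we have~$D^2h'=D^2h+a\,e^{iN_1\partial_\eta v}G\eta\otimes G\eta+O(1/N_1)$. We conclude by taking~$N_1$ large, using the continuity of~$\Gamma$. The choices of~$\theta$,~$N$ and~$N_1$ are uniform in the parameter, and~$a$ can be obtained by mollification.
\end{proof}

\subsection{Gluing}

We need to cut off stresses. Fix~$\chi\in C_c^\infty(B_5)$ equal to~$1$ near~$\overline B_4$. Suppose that~$\Sigma$ is integrable, smooth away from~$0$, and~$\dd\Sigma=0$ on~$B_8$. Then~$\dd(\chi\Sigma)$ is smooth, compactly supported in the annulus~$B_5\setminus\overline B_4$, and orthogonal to affine functions. A compactly supported function of integral zero on the annulus is the divergence of a compactly supported vector field. Using this twice, we write~$\dd(\chi\Sigma)=\dd Z$ with~$Z$ smooth, symmetric and compactly supported in the annulus. Set~$\m T\Sigma=\chi\Sigma-Z$. Then~$\dd\m T\Sigma=0$, and~$\m T\Sigma=\Sigma$ on~$B_4$. On a finite-dimensional space we can take~$\m T$ linear.

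\begin{lemma}\label{lem:modes}
For every~$\vartheta>0$ there are smooth functions~$\phi_s$ and fields~$\Sigma_s$, supported in~$B_5$ and linear in~$s\in\m U$, such that~$D^2\phi_s$ and~$\Sigma_s$ vanish near~$0$, and
\[
\dd\Sigma_s=0,\qquad\pi\phi_s=s,\qquad\int_{B_4}|\Sigma_s+\m QD^2\phi_s|_0^2\leq\vartheta^2\|s\|^2 .
\]
\end{lemma}
\begin{proof}
Since~$\m R$ is invertible on~$\m U$, each~$s$ has a representative~$V_s$ defined on~$B_8\setminus\{0\}$, which we choose linear in~$s$. Put~$\phi^0_s=\chi V_s$ and~$\Sigma^0_s=\m T(-\m QD^2V_s)$. For~$\delta=2^{-l}$ and~$s'=\m R^ls$, define
\[
\phi_s=\phi_s^0-\delta^6\phi^0_{s'}(\cdot/\delta),\qquad\Sigma_s=\Sigma_s^0-\delta^{-4}\Sigma^0_{s'}(\cdot/\delta).
\]
On~$B_{4\delta}$ the first is affine and the second vanishes. For small~$\delta$ we have~$\phi_s=V_s$ on~$\m A'$. By scaling, the integral in the statement is at most
\[
C\delta^n\|s'\|^2=C\int_{B_\delta}|D^2V_s|_0^2,
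\]
which tends to zero with~$\delta$, uniformly for~$\|s\|=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that a classical solution exists for every~$h\in C_c^\infty(P^\circ,\mathbb C)$. We will construct a family forbidden by Proposition~\ref{prop:trap}. The parameters are chosen in the order~$\vartheta$,~$K$,~$\kappa$,~$r$.

\smallskip\noindent\textit{Continuity.}\quad Let~$G,G'$ be the Hessians of solutions for~$H,H'$. The difference of the potentials is smooth on~$P$, so~\eqref{eq:ibp} gives
\[
\int e(G',G)=\int\big(S(G,H')-S(G,H)\big):(G'-G),
\]
where the excess is computed with~$H'$. Let~$H'\to H$ uniformly, with supports in a fixed compact subset of~$P^\circ$. By Lemma~\ref{lem:pt}(i) we can absorb the right-hand side, and~$G'\to G$ in~$L^1_{\rm loc}$.

\smallskip\noindent\textit{Rescaling.}\quad Let~$u_c$ be the solution for~$h=0$, and choose linear coordinates with~$D^2u_c(0)=I$. Replace every pair~$(u,h)$ by~$(Kr^2)^{-1}(u,h)(r\,\cdot)$. This preserves the form of the equation. The polytope becomes~$P_r=r^{-1}P$ and the source becomes~$A=Kr^2A_0$. Keep the name~$u_c$ for the rescaled potential, and put~$G_c=D^2u_c$. Then~$G_c^{-1}=KI+O(r)$ on~$B_5$. By~\eqref{eq:ibp}, the stress~$S$ of any solution satisfies
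\begin{equation}\label{eq:orth}
\int_{P_r}(G_c^{-1}-S):D^2v=0\qquad\text{for all }v\in C^2(P_r).
\end{equation}

\smallskip\noindent\textit{A background with surplus stress.}\quad Let~$a(|x|)$ be smooth and non-decreasing, equal to~$0$ on~$B_2$ and to~$1$ outside~$B_3$. Let~$\tau_0$ have radial eigenvalue~$a$ and tangential eigenvalue~$a+|x|a'/(n-1)$. Then~$\tau_0\geq0$ is divergence-free, and equals~$I$ outside~$B_3$. Put~$h_*=\chi h_0$,~$H_*=D^2h_*$ and~$\hat S=\m TS_0+K\tau_0$. For large~$K$,
\begin{equation}\label{eq:surplus}
\hat S\geq S(G_0,H_*)+I\qquad\text{on }B_5\setminus B_3 .
\end{equation}
Fix a cutoff~$\chi_1$ on~$P$, vanishing near~$0$ and equal to~$1$ outside a small ball, and set~$u_*=u_0+\chi_1(r\,\cdot)u_c$. For large~$K$ and small~$r$,
\begin{equation}\label{eq:big}
D^2u_*\geq G_c\qquad\text{on }P_r^\circ\setminus B_5 .
\end{equation}
Indeed, where~$\chi_1\neq1$ the Hessians of~$u_c$ and~$\chi_1(r\,\cdot)u_c$ are~$O(1/K)$, while~$G_0\geq c|x|^4I$. Where~$\chi_1\equiv1$ we have~$D^2u_*=G_0+G_c$.

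For~$\|s\|\leq\kappa$, take~$\phi_s$ and~$\Sigma_s$ from Lemma~\ref{lem:modes}, and define
\[
v_s=u_*+\phi_s,\qquad G_s=D^2v_s,\qquad\tilde S_s=G_c^{-1}+(\hat S-KI)+\Sigma_s .
\]
For small~$\kappa$ we have~$G_s>0$ away from the origin. The field~$\tilde S_s-G_c^{-1}$ is integrable, supported in~$\overline B_5$, and annihilated by~$\dd$. Let~$D_s=\tilde S_s-S(G_s,H_*)$. For small~$\kappa$ and~$r$ it is non-negative outside~$B_3$, by~\eqref{eq:surplus} and~\eqref{eq:big}. On~$B_4$, Taylor's formula gives
\[
D_s=K\tau_0+D_s',\qquad D_s'=\Sigma_s+\m QD^2\phi_s+O(\kappa^2+r),
\]
where the error is measured in~$|\cdot|_0$. Take~$r\leq\kappa^2$ and~$\kappa$ small. Then~$|A|\leq\kappa^2$, and
\begin{equation}\label{eq:err}
\sup_{B_4}|D'_s|_0=O(\kappa),\qquad\int_{B_4}|D_s'|_0^2\leq4\vartheta^2\kappa^2 .
\end{equation}

\smallskip\noindent\textit{Removing the surplus.}\quad Choose cutoffs~$\chi_2\in C_c^\infty(B_4)$, equal to~$1$ on~$B_3$, and~$\chi_3\in C_c^\infty(P_r^\circ)$, equal to~$1$ outside a thin neighbourhood of the boundary. The field
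\[
\tau_s=\chi_3(D_s-\chi_2D_s')
\]
is non-negative and vanishes on~$B_2$. Where~$\chi_3=1$ we have~$\tilde S_s-\tau_s=S(G_s,H_*)+\chi_2D'_s$. Where~$\chi_3\neq1$ we have~$H_*=0$ and~$G_s^{-1}\leq\tilde S_s-\tau_s\leq G_c^{-1}$. The gap is bounded there, because
\[
\Gamma(G,0,\Sigma)=\Tr(\Sigma G)-\log\det(\Sigma G)-n
\]
and~$G_c^{-1}G_s=1+G_c^{-1}G_0$ is bounded. Let~$\Omega=P_r^\circ\setminus\overline B_1$. If the boundary neighbourhood is thin enough, Lemma~\ref{lem:pt}(iv) and~\eqref{eq:err} give
\[
\int_\Omega\Gamma(G_s,H_*,\tilde S_s-\tau_s)\leq C\vartheta^2\kappa^2 .
\]
Here and below~$C$ depends only on the cone and on~$\pi$.

Apply Lemma~\ref{lem:osc} on~$\Omega$. We obtain a continuous family~$h_s\in C_c^\infty(P_r^\circ,\mathbb C)$, equal to~$h_0$ on~$B_1$, and fields~$\Xi_s$ compactly supported in~$\Omega$, with~$\dd\Xi_s=0$ and
\begin{equation}\label{eq:small}
\int_\Omega\Gamma(G_s,D^2h_s,\tilde S_s+\Xi_s)\leq C\vartheta^2\kappa^2 .
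\end{equation}

\smallskip\noindent\textit{The contradiction.}\quad Let~$u_s$ be the classical solution for~$h_s$, with Hessian~$G$ and stress~$S$. The function~$u_s-v_s$ is in~$C^2(P_r)$, so~\eqref{eq:orth} implies
\[
\int_{P_r}(\tilde S_s+\Xi_s-S):(G-G_s)=0 .
\]
By~\eqref{eq:gap} and~\eqref{eq:small}, the integral over~$\Omega$ is at least~$-C\vartheta^2\kappa^2$. On~$B_1$ the integrand is
\[
e(G,G_s)+D_s':(G-G_s)\geq\tfrac12e(G,G_s)-C|D_s'|_0^2,
\]
by Lemma~\ref{lem:pt}(i) and the first bound in~\eqref{eq:err}. Therefore
\[
\int_{B_1}e(G,G_s)\leq C\vartheta^2\kappa^2 .
\]
Since~$\pi(v_s-u_0)=s$, Lemma~\ref{lem:pt}(i) and~\eqref{eq:pi} give~$\|\pi(u_s-u_0)-s\|\leq C\vartheta\kappa$. We fix~$\vartheta$ at the outset so that~$C\vartheta\leq\frac12$. Lemma~\ref{lem:pt}(iii) gives~$\m E(u_s)\leq C_0^2\kappa^2$, with~$C_0$ independent of~$\kappa$. By the first step,~$D^2u_s$ is continuous in~$s$ as an element of~$L^1(B_1)$. For small~$\kappa$ this contradicts Proposition~\ref{prop:trap}.
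\end{proof}

\appendix
\section{Convexity of the integrand}

Convexity of the toric energy is stated in~\cite[Proposition~5.5]{Sca}. We prove the pointwise version used above.

\begin{lemma}\label{lem:convex}
The function~$\Psi(G)=\Tr k(\bar\alpha\alpha)$ is non-negative, non-increasing and convex on positive matrices.
\end{lemma}
\begin{proof}
We have~$\Psi=\sum k(s_a^2)\geq0$, where~$s_1\geq\dots\geq s_n$ are the singular values of~$G^{-1/2}HG^{-1/2}$. By linear invariance it suffices to compute derivatives at~$G=I$, and by continuity we may assume~$H$ invertible. The gradient is~$\partial\Psi=-2\Re(k'(\bar HH)\bar HH)\leq0$.

Let~$Z$ be real symmetric and~$G=e^{tZ}$. Apply the three lines theorem to the~$j$-th exterior power of~$e^{-tZ/2}He^{-tZ/2}$, for complex~$t$. It shows that~$\sum_{a\leq j}\log s_a$ is convex in real~$t$, for each~$j$. The function~$y\mapsto k(e^{2y})$ is convex and non-decreasing, so weak majorization implies that~$\Psi(e^{tZ})$ is convex in~$t$. Differentiating twice gives~$\partial^2\Psi(Z,Z)\geq-\partial\Psi:Z^2\geq0$.
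\end{proof}

\end{document}
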